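\documentclass[pre,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{An exact Langevin canonical approach to the quantum relaxation of chiral and multilevel systems. Populations and coherences.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Langevin equation for the canonical variables of a chiral two--level system, with white noise and the classical fluctuation--dissipation relation, is shown to reproduce the weak--coupling quantum master equation exactly. This holds at all times, at all positive temperatures and for all initial states. The required bath temperature and friction tensor are unique and are given explicitly. They arise from a single classical Ohmic bath with an analytic coupling function. This bath yields the exact quantum canonical averages at any friction, and the quantum transients with an error of first order in the friction, uniformly in time. An exact equation is also obtained for any number of levels with nondegenerate Bohr frequencies, the bath being now at the physical temperature. The nondegeneracy condition cannot be dropped: no such equation exists for three independent molecules near a Greenberger--Horne--Zeilinger state.
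\end{abstract}
\maketitle

\section{Introduction}

The two--level system (TLS) is the standard model for tunneling between the enantiomers of a chiral molecule \cite{Harris}, and it plays a similar role in electron transfer and magnetic resonance. Its environment is usually represented by harmonic oscillators \cite{Leggett,Weiss}. At weak coupling, populations and coherences then obey a Markovian master equation \cite{Davies,Breuer}. An isolated quantum system is also a classical Hamiltonian system in action--angle variables \cite{Meyer}, so one may ask whether its relaxation can be produced by a classical bath. Pe\~nate-Rodr\'{\i}guez {\it et al.} \cite{Penate} coupled the phase difference of a chiral TLS to such a bath and integrated the Langevin equations numerically. They reported fairly good agreement with the quantum thermal averages and fitted the transients to path--integral expressions with free parameters. Heat capacities and stochastic resonance were later studied in the same way \cite{Later}.

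The main obstacle to this program is well known. A classical bath drives the system to a classical Gibbs distribution of wave functions, whose average is not the quantum Gibbs state \cite{Brody,Tully}. The equilibrium populations can be repaired by tuning a zero--point energy or a spin length \cite{Muller,Ellipsoid} or, in some limits, by windowing the actions \cite{Cotton}. The ellipsoid mapping conserves the correct equilibrium of a TLS, but its rates keep a mean--field character \cite{Ellipsoid}. The mapping approach to surface hopping gives the correct long--time populations if ergodicity is assumed, while its transients are approximate \cite{MASH,Runeson,Amati}. With a quantum noise spectrum \cite{Anders}, a classical spin has recently been found to relax to the wrong state \cite{Linz}.

On the other hand, stochastic Schr\"odinger equations \cite{Gisin,Wiseman} and Langevin equations for spin quasiprobabilities \cite{Shibata,Kalmykov} reproduce a master equation by construction. For special jump operators their stationary ensembles are known \cite{Sidles,Wu}, and detailed balance has been established for isotropic monitoring, that is, at infinite temperature \cite{McKeever}. These equations are not, however, required to be those of the isolated system in contact with a classical bath.

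In this work both requirements are met at once, to our knowledge for the first time at finite temperature and for general relaxation rates. Section II introduces the canonical variables, the Langevin equations and the constraints imposed by thermodynamics. In Section III the exact equation for the TLS is derived, proved to be unique, and obtained from the Hamiltonian of Ref.~\cite{Penate} by changing the coupling function and the bath temperature. Multilevel systems and an obstruction for entangled molecules are treated in the same section. Section IV summarizes the results and their scope. All results are analytical.

\section{Theory}

\subsection{Canonical variables and the quantum master equation}

We set $\hbar=k_B=1$ and $\beta=1/T$. The chiral TLS has the Hamiltonian $\hat H=-\delta\hat\sigma_x-\epsilon\hat\sigma_z$, with tunneling amplitude $\delta>0$ and bias $\epsilon$. We write $\Delta=\sqrt{\delta^2+\epsilon^2}$ and $\Omega=2\Delta$. A pure state with population difference $z$ and phase difference $\Phi$ has the Bloch vector ${\bf r}=(\sqrt{1-z^2}\cos\Phi,\sqrt{1-z^2}\sin\Phi,z)$. With the Poisson bracket $\{\Phi,z\}=2$, the Schr\"odinger equation is the Hamiltonian flow of $H_0=\langle\hat H\rangle$.

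It is convenient to rotate to the energy axis,
\begin{equation}\label{rot}
u=\frac{\delta r_x+\epsilon z}{\Delta},\qquad
s=\sqrt{1-u^2}\,e^{i\varphi}=\frac{\epsilon r_x-\delta z}{\Delta}+ir_y .
\end{equation}
Then $\{\varphi,u\}=2$ and $H_0=-\Delta u$. Denoting by $X_f=\{\cdot,f\}$ the Hamiltonian vector field of a function $f$, we have $X_{H_0}=-\Omega\,\partial_\varphi$.

The dynamics to be reproduced is the weak--coupling master equation \cite{Davies,Breuer}
\begin{equation}\label{master}
\dot\rho=-i[\hat H,\rho]+\alpha\mathcal K\rho,\qquad
\mathcal K\rho=\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12[L_j^\dagger L_j,\rho]_+\Big),
\end{equation}
where $\alpha$ is the dimensionless coupling strength and the Lamb shift has been omitted. For the TLS it reads
\begin{equation}\label{bloch}
\frac{d\langle u\rangle}{dt}=-\alpha\Gamma_1(\langle u\rangle-m),\qquad
\frac{d\langle s\rangle}{dt}=-(i\Omega+\alpha\Gamma_2)\langle s\rangle,\qquad m=\tanh\beta\Delta .
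\end{equation}
Complete positivity means $\Gamma_2\ge\Gamma_1/2$. Apart from $\Gamma_1>0$, nothing else will be assumed about the rates. For example, the Ohmic spin--boson model with Kondo parameter $\alpha$ has \cite{Weiss}
\begin{equation}\label{ohmic}
\Gamma_1=\frac{2\pi\delta^2}{\Delta}\coth\beta\Delta,\qquad
\Gamma_2=\frac{\Gamma_1}{2}+\frac{2\pi T\epsilon^2}{\Delta^2}.
\end{equation}

\subsection{Stochastic dynamics with a classical bath}

Let $x$ be a point in the phase space of the system, and let a function $f(x)$ be coupled to classical oscillators through the Caldeira--Leggett Hamiltonian
\begin{equation}\label{CL}
H=H_0+\frac12\sum_n\Big[p_n^2+\omega_n^2\Big(q_n-\frac{c_n}{\omega_n^2}f(x)\Big)^2\Big].
\end{equation}
The oscillators start in equilibrium about their displaced minima at a temperature $\Theta$. They are eliminated in the usual way \cite{Zwanzig}. Since $\{f,f\}=0$, one has $\dot f=\{f,H_0\}$, and an Ohmic bath with friction $\gamma$ gives the Stratonovich equation
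\begin{equation}\label{langevin}
\dot x=\{x,H_0\}+\{x,f\}\big[\gamma\{f,H_0\}-\xi(t)\big],\qquad
\langle\xi(t)\xi(t')\rangle=2\gamma\Theta\,\delta(t-t').
\end{equation}
Up to units, Ref.~\cite{Penate} corresponds to $f=\Phi$.

We normalize $f$ so that $\gamma\Theta=\alpha$. In canonical coordinates, and summing over repeated indices $a,b$, the generator of Eq.~(\ref{langevin}) is
\begin{equation}\label{gen}
\mathcal A=X_{H_0}+\alpha S_D,\qquad
S_Dh=\mu^{-1}\partial_a\big(\mu D^{ab}\partial_bh\big),\qquad \mu=Z^{-1}e^{-H_0/\Theta},
\end{equation}
with $D$ equal to $D_f=X_f\otimes X_f$. At weak friction $D_f$ is effectively replaced by its average over the free motion, which can have any rank. We therefore call {\it canonical Langevin equation} any diffusion of the form (\ref{gen}) with a smooth, symmetric, positive semidefinite tensor $D$. Its diffusion tensor is $\alpha D$ and its friction tensor is $\alpha D/\Theta$, which is the classical fluctuation--dissipation relation. The operator $S_D$ is symmetric with respect to $\mu$, and $\mu$ is stationary.

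Each point $x$ represents a pure state $P(x)=|\psi(x)\rangle\langle\psi(x)|$, depending smoothly on $x$. For the TLS this is the state with Bloch vector ${\bf r}$. The Langevin equation will be called {\it exact} if
\begin{equation}\label{exact}
X_{H_0}P=-i[\hat H,P],\qquad S_DP=\mathcal KP .
\end{equation}
Since $P$ is bounded, It\^o's formula then shows that the trajectory average $\langle P\rangle_t$ solves Eq.~(\ref{master}) for every initial ensemble, provided that the trajectories exist for all times. Conversely, if this happens for every $\alpha$ and every initial point, differentiation at $t=0$ gives Eq.~(\ref{exact}).

\subsection{Thermodynamic constraints}

The quantum canonical averages of the TLS are
\begin{equation}\label{thermo}
\langle z\rangle_\beta=\frac{\epsilon}{\Delta}\tanh\beta\Delta,\qquad
\langle\hat\sigma_x\rangle_\beta=\frac{\delta}{\Delta}\tanh\beta\Delta .
\end{equation}
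The classical density is $\mu\propto e^{\kappa u}$, with $\kappa=\Delta/\Theta$. It gives the same expressions with $\tanh\beta\Delta$ replaced by the Langevin function $\coth\kappa-1/\kappa$ \cite{Brody,Tully}. This function approaches one algebraically rather than exponentially. Hence no bath with $\Theta$ proportional to $T$ has the stationary averages (\ref{thermo}) at all temperatures, and the agreement reported in Ref.~\cite{Penate} cannot be exact. One must impose
\begin{equation}\label{kappa}
\coth\kappa-\frac1\kappa=m .
\end{equation}
The left side increases from $0$ to $1$, so there is exactly one solution $\kappa>0$. It gives $\Theta\simeq T/3$ at high temperatures and $\Theta\simeq2\Delta e^{-2\beta\Delta}$ at low ones. Static matching conditions of this type were used in Refs.~\cite{Muller,Ellipsoid}.

For three or more distinct energies $E_i$, no choice of $\Theta$ is enough. The Liouville measure on normalized states is uniform in the populations $y_i$. Let $\mathcal F(E)$ be the integral of $\exp[-(Ey_0+\sum_kE_ky_k)/\Theta]$ over the simplex $y_0+y_1+\dots+y_N=1$. Merging $y_0$ with $y_i$ shows that $\langle y_i\rangle\propto\mathcal F(E_i)$, with a factor independent of $i$. But $(\ln\mathcal F)''$ is the variance of $y_0/\Theta$, which is positive. Thus $\ln\langle y_i\rangle$ is strictly convex in $E_i$, and it is never of the Boltzmann form. For this reason the relation between actions and populations will be modified in the multilevel case.

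\section{Results}

\subsection{Averaging at weak friction}

We first record an estimate, obtained by the standard corrector method \cite{Pavliotis}, which connects a single bath with a general tensor. It will be used in two situations. In the first, $f$ is smooth on the Bloch sphere. In the second, $H_0$ is linear in the actions and $f$ is a trigonometric polynomial in the angles, with smooth compactly supported coefficients.

Let $\bar D_f$ be the time average of the tensor $D_f$ transported by the free flow $x_t$. Let $h$ be smooth and bounded, with $X_{H_0}h=i\omega h$; in the second situation $h$ is also taken to be a trigonometric polynomial. The free flow preserves $\mu$ and the Liouville measure, so the time average of $e^{-i\omega t}(S_{D_f}h)(x_t)$ is $S_{\bar D_f}h$. Consequently $k=S_{\bar D_f}h-S_{D_f}h$ has no component of frequency $\omega$, and the equation
\begin{equation}
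(X_{H_0}-i\omega)\chi=k
\end{equation}
has a smooth solution with compact support. On the sphere, where the flow has period $t_0=2\pi/\Omega$, integration by parts shows that $\chi=t_0^{-1}\int_0^{t_0}t\,e^{-i\omega t}k(x_t)\,dt$ is a solution. In the second situation $k$ is a finite sum of terms with frequencies $\omega'\neq\omega$, and each is divided by $i(\omega'-\omega)$.

For any $\Gamma>0$, the generator of Eq.~(\ref{langevin}) then satisfies
\begin{equation}\label{corr}
\mathcal A(h+\alpha\chi)=(i\omega-\alpha\Gamma)(h+\alpha\chi)+\alpha(S_{\bar D_f}+\Gamma)h+\alpha^2(S_{D_f}+\Gamma)\chi .
\end{equation}
We average over trajectories and integrate this linear equation. Using $\int_0^\infty e^{-\alpha\Gamma t}dt=1/(\alpha\Gamma)$, we obtain for all $t\geq0$
\begin{equation}\label{avg}
\big|\langle h\rangle_t-e^{(i\omega-\alpha\Gamma)t}\langle h\rangle_0\big|
\le\frac1\Gamma\sup_{t'\ge0}\big\langle|(S_{\bar D_f}+\Gamma)h|\big\rangle_{t'}
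+\alpha\Big(2\|\chi\|_\infty+\frac{\|(S_{D_f}+\Gamma)\chi\|_\infty}{\Gamma}\Big).
\end{equation}

\subsection{Exact population differences and coherences}

{\it For every $T>0$, $\Gamma_1>0$ and $\Gamma_2\ge\Gamma_1/2$, there is one and only one exact canonical Langevin equation on the Bloch sphere. Its temperature is fixed by Eq.~(\ref{kappa}). Its tensor is analytic and positive definite, with components $D^{u\varphi}=0$,}
\begin{equation}\label{BC}
D^{uu}=B(u)=\frac{\Gamma_1}{2}(1-u^2)\,w(u),\qquad
D^{\varphi\varphi}=C(u)=\Gamma_2-\frac{\Gamma_1}{2}+\frac{\Gamma_1\,Q(u)}{2(1-u^2)},
\end{equation}
{\it where}
\begin{equation}\label{wQ}
w(u)=\frac{2(\cosh\kappa-u\sinh\kappa-e^{-\kappa u})}{(1-u^2)\,\kappa\sinh\kappa},\qquad
Q(u)=1-2mu+u^2-w(u).
\end{equation}

Let us first verify exactness. Differentiation and Eq.~(\ref{kappa}) give
\begin{equation}\label{stein}
B'+\kappa B=\Gamma_1(m-u),\qquad B(\pm1)=0 .
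\end{equation}
This is the known relation for a one--dimensional diffusion with linear drift and a prescribed stationary density \cite{Bibby}. Therefore $S_D=\Gamma_1(m-u)\partial_u+B\partial_u^2+C\partial_\varphi^2$, and the It\^o equations are
\begin{equation}\label{sde}
du=-\alpha\Gamma_1(u-m)\,dt+\sqrt{2\alpha B}\,dW_1,\qquad
d\varphi=-\Omega\,dt+\sqrt{2\alpha C}\,dW_2 ,
\end{equation}
with independent Wiener processes $W_1$ and $W_2$. Clearly $S_Du=-\Gamma_1(u-m)$. Since $\partial_us=-us/(1-u^2)$ and $\partial_u^2s=-s/(1-u^2)^2$, we also have
\begin{equation}
\frac{S_Ds}{s}=\Gamma_1\frac{u(u-m)-w/2}{1-u^2}-C=-\Gamma_2 .
\end{equation}
These are Eqs.~(\ref{bloch}).

The essential point is that $B$ and $C$ are positive at every temperature, even when $\Gamma_2=\Gamma_1/2$. Up to a positive factor, $w$ is the second divided difference of $e^{-\kappa u}$ at the points $-1,u,1$. The Hermite--Genocchi formula gives
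\begin{equation}
w(u)=\frac{2\kappa}{\sinh\kappa}\int_0^1da\int_0^{1-a}db\;e^{-\kappa(au+a+2b-1)} .
\end{equation}
Thus $w$ is entire, and it is positive and convex on $[-1,1]$. Equation (\ref{stein}) gives $w(\pm1)=1\mp m$. By convexity $w\le1-mu$, so that $Q\ge u(u-m)>0$ for $-1\le u<0$.

For $0\le u\le1$ we use the chord between $0$ and $1$. With $d=1-w(0)$, it yields
\begin{equation}\label{quad}
Q(u)\ge u^2-(m+d)u+d .
\end{equation}
In terms of $\tau=\tanh(\kappa/2)\in(0,1)$, one has $d=1-\tau/{\rm artanh}\,\tau$ and $m=(\tau^2+d)/(2\tau)$. Termwise comparison of power series gives $(1-\tau^2/3)^{-1}\le\tau^{-1}{\rm artanh}\,\tau\le(1-\tau^2)^{-1}$, that is, $\tau/\sqrt3\le\sqrt d\le\tau$. Now
\begin{equation}
2\tau\,(m+d-2\sqrt d)=\tau^2+(1+2\tau)d-4\tau\sqrt d
\end{equation}
is a convex function of $\sqrt d$. At $\sqrt d=\tau$ it equals $2\tau^2(\tau-1)<0$, and at $\sqrt d=\tau/\sqrt3$ it is less than $\tau^2(2-4/\sqrt3)<0$. Hence $0<m+d<2\sqrt d$. The quadratic in Eq.~(\ref{quad}) has a negative discriminant, and so $Q>0$ on $[-1,1]$.

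The poles $u=\pm1$ are only coordinate singularities. If $g$ is the round metric of the sphere,
\begin{equation}\label{regular}
D=\frac{\Gamma_1w}{2}\,g^{-1}+\Big[\Gamma_2-\frac{\Gamma_1}{2}+\frac{\Gamma_1(Q-w)}{2(1-u^2)}\Big]\partial_\varphi\otimes\partial_\varphi .
\end{equation}
The bracket is entire because $Q(\pm1)=w(\pm1)$, and $\partial_\varphi$ is an analytic vector field which vanishes at the poles. Thus $D$ is analytic and positive definite everywhere. In particular, no reflecting condition is needed, and trajectories can start exactly at $z=\pm1$.

To prove uniqueness, consider any exact pair $(\Theta',D')$. The integral of $S_{D'}u$ against its Gibbs density vanishes, which is Eq.~(\ref{kappa}). Hence $\Theta'=\Theta$. The symmetric tensor $K=\mu(D-D')$ then obeys $\nabla_a(K^{ab}\nabla_b{\bf r})=0$. On the unit sphere $\nabla_a\nabla_b{\bf r}=-g_{ab}{\bf r}$, so the normal and tangential parts of this equation say that $K$ is traceless and divergence free. In a complex stereographic coordinate, these are the Cauchy--Riemann equations for the single independent covariant component of $K$. Regularity at the remaining point of the sphere makes this entire function decay as the inverse fourth power of the coordinate. It therefore vanishes, and $D'=D$. This last step is the classical argument that the sphere carries no holomorphic quadratic differential \cite{Hopf}.

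For a molecule prepared in the chiral state $z=1$, Eqs.~(\ref{rot}) and (\ref{bloch}) now give the trajectory averages
\begin{align}
\langle z\rangle_t&=\frac{\epsilon}{\Delta}\Big[m+\Big(\frac\epsilon\Delta-m\Big)e^{-\alpha\Gamma_1t}\Big]+\frac{\delta^2}{\Delta^2}\,e^{-\alpha\Gamma_2t}\cos\Omega t,\nonumber\\
\langle r_x\rangle_t&=\frac{\delta}{\Delta}\Big[m+\Big(\frac\epsilon\Delta-m\Big)e^{-\alpha\Gamma_1t}\Big]-\frac{\epsilon\delta}{\Delta^2}\,e^{-\alpha\Gamma_2t}\cos\Omega t .\label{curves}
\end{align}
With the rates (\ref{ohmic}), these are the path--integral expressions \cite{Weiss} used for the fits of Ref.~\cite{Penate}, to leading order in $\alpha$ and with every parameter determined. The ratio of damping to frequency, $\alpha\Gamma_2/\Omega$, is proportional to the coupling. The loss of oscillations is therefore not tied to the maximum of the heat capacity, which does not depend on $\alpha$ in this regime.

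\subsection{Quantum thermodynamics from a single Ohmic bath}

{\it Under the same assumptions, there is a real analytic function $f$ on the Bloch sphere, independent of $\alpha$, for which Eq.~(\ref{langevin}) at the temperature (\ref{kappa}) has the following properties.}

{\it (i) For all initial states and all $t\ge0$, the average Bloch vector differs from the solution of Eq.~(\ref{bloch}) by at most $c\,\alpha$. The constant $c$ is independent of $t$, $\alpha$ and the initial state.}

{\it (ii) For every $\alpha>0$, the averages converge exponentially fast to exactly the values (\ref{thermo}).}

We look for $f$ with $\bar D_f=D$. Let $\lambda>0$ and $\zeta=\sqrt{\lambda B}\,e^{i\varphi}=\sqrt{\lambda\Gamma_1w/2}\;s$, which is real analytic on the sphere. We take
\begin{equation}\label{f}
2f=F(u)+\sqrt{\frac2\lambda}\;e^{-|\zeta|^2/2}\,{\rm Re}\sum_{k\ge1}\frac{\zeta^k}{\sqrt{k\,k!}} ,
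\end{equation}
with $F$ to be determined. Equivalently, $2f=F+\sqrt2\sum_kR_k\cos k\varphi$, where $R_k^2=e^{-\nu}\nu^k/(\lambda k\,k!)$ and $\nu=\lambda B$. We have $X_f=2(\partial_uf\,\partial_\varphi-\partial_\varphi f\,\partial_u)$ and $R_k'=R_k(k-\nu)B'/(2B)$. Averaging over $\varphi$ gives $\bar D_f^{u\varphi}=0$ and
\begin{equation}
\bar D_f^{uu}=\sum_kk^2R_k^2=B,\qquad
\bar D_f^{\varphi\varphi}=F'^2+\frac{B'^2}{4B}J(\lambda B),\qquad
J(\nu)=e^{-\nu}\sum_{k\ge1}\frac{\nu^{k-1}(k-\nu)^2}{k\,k!}.
\end{equation}
Thus $\bar D_f=D$ if $F(u)=\int_0^u\sqrt{G(v)}\,dv$, where
\begin{equation}\label{G}
G=\Big[C-\frac{B'^2}{4B}\Big]+\frac{B'^2}{4}\,\frac{1-J(\lambda B)}{B}.
\end{equation}
It remains to show that $G$ is analytic and strictly positive on $[-1,1]$ when $\lambda$ is large.

At $u=\pm1$, both $(1-u^2)C$ and $(1-u^2)B'^2/(4B)$ equal $\Gamma_1w/2$. The simple poles in the bracket of Eq.~(\ref{G}) therefore cancel, and the bracket is analytic and bounded. The second term is analytic because $J$ is entire and $J(0)=1$.

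Positivity follows from the two bounds
\begin{equation}
J(\nu)\le1-2\nu e^{-\nu},\qquad J(\nu)\le\frac{2(\nu+1)}{\nu^2}.
\end{equation}
For the first, write $(k-\nu)^2/k=k-2\nu+\nu^2/k$ and use $1/k\le2/(k+1)$ in the last term. The three sums are then $1$, $-2(1-e^{-\nu})$, and at most $2(1-e^{-\nu}-\nu e^{-\nu})$. For the second, apply $1/k\le2/(k+1)$ directly. This bounds $\nu^2J/2$ by the mean of $(j-1-\nu)^2$ for a Poisson variable $j$ of mean $\nu$, which is $\nu+1$.

Using the first bound for $\nu\le4$ and the second for $\nu\ge4$, we find $1-J(\nu)\ge2e^{-4}\min(\nu,1)$. The second term of Eq.~(\ref{G}) is thus at least $\frac12e^{-4}B'^2\min(\lambda,1/B)$. At the poles $B=0$ and $B'\neq0$. Hence this term exceeds the modulus of the bracket in fixed neighborhoods of the poles, for all large $\lambda$. Outside those neighborhoods $J(\lambda B)\to0$ uniformly as $\lambda\to\infty$, so that $G\to C>0$ uniformly. This completes the construction of $f$.

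Property (i) is now Eq.~(\ref{avg}), applied to $h=u-m$ with $\Gamma=\Gamma_1$ and to $h=s$ with $\Gamma=\Gamma_2$. In both cases $(S_{\bar D_f}+\Gamma)h=0$.

For (ii), note that the rotated copies of $X_f$ span the tangent plane at every point, because $\bar D_f$ is positive definite. They depend analytically on the rotation angle. Their Taylor coefficients, which are proportional to $X_f$ and its iterated commutators with $X_{H_0}$, therefore also span it. The Stratonovich drift differs from $X_{H_0}$ by a smooth multiple of $X_f$, so H\"ormander's parabolic bracket condition holds. The transition density is then smooth in both points for $t>0$ \cite{Hormander}, and $e^{t\mathcal A}$ is a compact contraction on $L^2(\mu)$.

Suppose that $\mathcal Ah=i\omega h$ with $\omega$ real. Then $h$ is smooth and
\begin{equation}
0={\rm Re}\int\mu\,\bar h\,\mathcal Ah=-\alpha\int\mu\,|X_fh|^2 .
\end{equation}
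Hence $X_fh=0$ and $X_{H_0}h=i\omega h$. All the above commutators annihilate $h$, which must be constant. On functions of zero mean, the compact operator $e^{t\mathcal A}$ therefore has spectral radius less than one. Since the transition density is bounded, every initial distribution converges exponentially to $\mu$. By Eq.~(\ref{kappa}), the limiting averages are those of Eq.~(\ref{thermo}).

A nonlinear coupling is unavoidable. Suppose that some $\Theta$ and some smooth $f$ reproduce Eq.~(\ref{bloch}), for every initial point, in the limit $\alpha\to0$ at fixed $\alpha t\le1$. For $h=u-m$ or $h=s$, Eq.~(\ref{corr}) gives
\begin{equation}
e^{-i\omega t}\langle h\rangle_t=h+\alpha\int_0^te^{-i\omega t'}\langle S_{\bar D_f}h\rangle_{t'}\,dt'+O(\alpha)
=h+\alpha t\,S_{\bar D_f}h+O(\alpha^2t^2)+O(\alpha).
\end{equation}
The second equality follows by applying the first to $S_{\bar D_f}h$, which has the same frequency as $h$. Letting $\alpha\to0$ and then $\alpha t\to0$ shows that $\bar D_f$ is exact, so it is the tensor (\ref{BC}). If $f$ is linear in ${\bf r}$, as in Ehrenfest dynamics, $\bar D_f^{uu}$ is a constant multiple of $1-u^2$. This is impossible, since $w(1)\neq w(-1)$.

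\subsection{Multilevel systems}

Consider $N\ge2$ distinct levels $E_i$, shifted so that they are all positive, and assume that the Bohr frequencies $E_i-E_j$, $i\ne j$, are distinct. The weak--coupling dissipator then has the form \cite{Davies,Breuer}
\begin{align}
(\mathcal K\rho)_{ii}&=\sum_{j\ne i}(k_{ij}\rho_{jj}-k_{ji}\rho_{ii}),\nonumber\\
(\mathcal K\rho)_{ij}&=-\frac12\Big[\sum_{l\ne i}k_{li}+\sum_{l\ne j}k_{lj}+\sum_n(v_{ni}-v_{nj})^2\Big]\rho_{ij}\qquad(i\ne j).\label{KN}
\end{align}
Here $k_{ij}$ is the rate from $j$ to $i$, with $k_{ij}e^{-\beta E_j}=k_{ji}e^{-\beta E_i}$, and the real numbers $v_{ni}$ describe pure dephasing. We assume that the nonzero rates connect all the levels.

We use the Meyer--Miller actions $I_i>0$ and angles $\phi_i$, with $\{\phi_i,I_j\}=\delta_{ij}$ and $H_0=\sum_iE_iI_i$, and we set $\Theta=T$. Choose numbers $a_i\propto e^{-\beta E_i}$, scaled so that every $a_i\ge2$. Define increasing functions $y_i(I_i)$ and the state $\psi$ by
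\begin{equation}\label{readout}
e^{-\beta E_iI_i}=\frac{\int_{y_i}^\infty v^{a_i-1}e^{-v}dv}{\int_0^\infty v^{a_i-1}e^{-v}dv},\qquad
\psi_i=\sqrt{\frac{y_i}{Y}}\;e^{-i\phi_i},\qquad Y=\sum_iy_i .
\end{equation}
The free flow is the Schr\"odinger evolution of $\psi$, and every state with nonzero amplitudes is represented. The remaining states are limits of these, uniformly in time, because Eq.~(\ref{master}) contracts the trace distance.

{\it With the assignment (\ref{readout}) and the bath at the physical temperature, every dissipator (\ref{KN}) has an exact canonical Langevin equation. Moreover, for each $\eta>0$ there are a smooth coupling function $f$ and a constant $c$ such that the single--bath equation (\ref{langevin}) satisfies}
\begin{equation}\label{Nbound}
\sup_{t\ge0}\|\langle P\rangle_t-\rho(t)\|\le M\eta+c\,\alpha
\end{equation}
{\it for every $\alpha>0$ and every initial density bounded by $M\mu$. Here $\rho(t)$ solves Eq.~(\ref{master}) with $\rho(0)=\langle P\rangle_0$.}

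By Eq.~(\ref{readout}), the Gibbs measure is proportional to $\prod_iy_i^{a_i-1}e^{-y_i}dy_i\,d\phi_i$. The operator $S_D$ depends only on this measure and on the tensor $D$, so it can be specified in the variables $(y,\phi)$. Detailed balance makes $c_{ij}=k_{ij}/a_i$ symmetric. Writing $\partial_{ij}=\partial_{y_i}-\partial_{y_j}$, we define
\begin{equation}\label{Sij}
S_{ij}=c_{ij}\big[y_iy_j\partial_{ij}^2+(a_iy_j-a_jy_i)\partial_{ij}\big]
+\frac{c_{ij}}4\Big[(2a_i-1)\frac{y_j}{y_i}\partial_{\phi_i}^2+2\partial_{\phi_i}\partial_{\phi_j}+(2a_j-1)\frac{y_i}{y_j}\partial_{\phi_j}^2\Big].
\end{equation}
The first bracket generates the Brownian energy process of Ref.~\cite{Giardina}, with site--dependent parameters. The second is added here to obtain the coherences. The full operator is
\begin{equation}\label{SN}
S_D=\sum_{i<j}S_{ij}+\frac12\sum_n\Big(\sum_iv_{ni}\partial_{\phi_i}\Big)^2+S_Y,\qquad S_Y=Y\partial_Y^2+(a-Y)\partial_Y,
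\end{equation}
where $a=\sum_ia_i$ and $\partial_Y$ is taken at fixed $y_i/Y$ and $\phi_i$.

Each term has the divergence form (\ref{gen}). For the phase terms this holds because their coefficients do not depend on the angles. For the first bracket of Eq.~(\ref{Sij}) it follows from $\partial_{ij}(y_i^{a_i}y_j^{a_j})=(a_iy_j-a_jy_i)y_i^{a_i-1}y_j^{a_j-1}$ and $\partial_{ij}Y=0$. For $S_Y$ it holds because the measure depends on $Y$ through the factor $Y^{a-1}e^{-Y}dY$.

The tensor is positive definite. The directions $\partial_{ij}$ with $c_{ij}>0$, together with $\partial_Y$, span the $y$ space. Each $2\times2$ phase block with $c_{ij}>0$ is positive definite because $(2a_i-1)(2a_j-1)>1$, and every angle belongs to such a block.

We now check exactness. The operator $S_{ij}$ treats $Y$ and the amplitudes of the other levels as constants, and
\begin{equation}
S_{ij}y_i=k_{ij}y_j-k_{ji}y_i,\qquad
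\frac{S_{ij}\psi_i}{\psi_i}=c_{ij}\Big[-\frac{y_j}{4y_i}+\frac{a_iy_j-a_jy_i}{2y_i}-\frac{(2a_i-1)y_j}{4y_i}\Big]=-\frac{k_{ji}}2 .
\end{equation}
In $S_{ij}(\psi_i\bar\psi_j)/(\psi_i\bar\psi_j)$, the mixed $y$ derivative contributes $-c_{ij}/2$ and the mixed phase derivative contributes $+c_{ij}/2$. They cancel, so this ratio is $-(k_{ij}+k_{ji})/2$. The second term of Eq.~(\ref{SN}) multiplies $\psi_i\bar\psi_j$ by $-\frac12\sum_n(v_{ni}-v_{nj})^2$, and $S_Y$ annihilates it. Adding all the contributions gives Eq.~(\ref{KN}).

The trajectories never leave the phase space. The function $V=\sum_i(y_i-\ln y_i)$ is positive and has compact sublevel sets. It satisfies
\begin{equation}
S_{ij}V=c_{ij}\Big[a_i+a_j-(a_i-1)\frac{y_j}{y_i}-(a_j-1)\frac{y_i}{y_j}\Big]\le k_{ij}+k_{ji},\qquad S_YV\le a+N .
\end{equation}
Thus $\mathcal AV$ is bounded above by a constant $c'$. By It\^o's formula, the probability of reaching $V=R$ before time $t$ is at most $[V(x_0)+c't]/R$, which tends to zero as $R\to\infty$. This proves the first statement.

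To obtain a single bath we adapt the corrugations of Nash \cite{Nash}. Let $\vartheta=\vartheta_0(V/R)$, where $\vartheta_0$ is a smooth cutoff equal to one on $[0,1]$ and to zero beyond $2$. There is a finite decomposition
\begin{equation}\label{decomp}
\vartheta^2D=\sum_\ell b_\ell(I)^2\,X_{\theta_\ell}\otimes X_{\theta_\ell},\qquad
\theta_\ell={\bf k}_\ell\cdot\phi+{\bf l}_\ell\cdot I,
\end{equation}
in which the $b_\ell$ are smooth with compact support, the ${\bf k}_\ell$ are integer vectors, and the frequencies $|{\bf k}_\ell\cdot E|$ are nonzero and distinct.

To see this, recall that every positive definite matrix is congruent to $\sum_ie_i\otimes e_i+\sum_{i<j}(e_i+e_j)\otimes(e_i+e_j)$, where the $e_i$ are the unit vectors. It is therefore a combination, with strictly positive coefficients, of a basis of rank--one matrices. This property persists under small changes of the matrix and of the vectors. Near each value of $I$ we can thus use constant vectors with ${\bf k}_\ell$ rational and ${\bf k}_\ell\cdot E\neq0$. A finite partition of unity by squares joins these local decompositions. Multiplying the $\theta_\ell$ by suitable integers, and dividing the $b_\ell$ accordingly, gives Eq.~(\ref{decomp}).

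For an integer $n$, take $f=\sqrt2\,n^{-1}\sum_\ell b_\ell\cos n\theta_\ell$. Products of terms with different frequencies average to zero, so that
\begin{equation}
\bar D_f=\vartheta^2D+n^{-2}\sum_\ell X_{b_\ell}\otimes X_{b_\ell}.
\end{equation}
The entries of $P$ are linear combinations of a constant and of finitely many bounded functions $h$ with $X_{H_0}h=i\omega h$ and $S_Dh=-\Gamma h$, $\Gamma>0$. These are the coherences and the decaying modes of the rate matrix, which is diagonalizable by detailed balance. For each of them, at fixed $R$ and uniformly on the phase space,
\begin{equation}\label{resid}
(S_{\bar D_f}+\Gamma)h=(1-\vartheta^2)\Gamma h+D^{ab}\partial_a(\vartheta^2)\partial_bh+O(n^{-2}).
\end{equation}
The first term tends to zero in $L^1(\mu)$ as $R\to\infty$. For the second we use
\begin{equation}
D^{ab}\partial_a\psi_i\partial_b\bar\psi_i=\frac12\sum_{j\ne i}k_{ij}|\psi_j|^2+\frac12\sum_nv_{ni}^2|\psi_i|^2,\qquad
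D^{ab}\partial_aV\partial_bV=\sum_{i<j}c_{ij}\frac{(y_i-y_j)^2}{y_iy_j}+\frac{(Y-N)^2}{Y}.
\end{equation}
The former is bounded, and the latter is integrable because $a_i\ge2$. By the Cauchy--Schwarz inequality, the second term of Eq.~(\ref{resid}) is $O(1/R)$ in $L^1(\mu)$. Choosing first $R$ and then $n$ makes the $L^1(\mu)$ norm of Eq.~(\ref{resid}) as small as desired. Finally, since $\mu$ is stationary, a density bounded by $M\mu$ remains so at all times. Equation (\ref{avg}) then gives Eq.~(\ref{Nbound}).

\subsection{Entangled molecules}

The assumption on the Bohr frequencies cannot simply be removed. Take three identical unbiased molecules, each with its own quantum bath. In the energy basis $|0\rangle,|1\rangle$, the jump operators $L_1,\dots,L_6$ are $\sqrt{k_\downarrow}\,\hat\sigma_-$ and $\sqrt{k_\uparrow}\,\hat\sigma_+$ for each molecule, with $k_\downarrow>k_\uparrow>0$. Product states and their mixtures are described exactly by three copies of Eq.~(\ref{sde}). For entangled states the situation is different.

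{\it There is a neighborhood of the Greenberger--Horne--Zeilinger (GHZ) state $(|000\rangle+|111\rangle)/\sqrt2$ which contains no state $P(x)$ of any exact canonical Langevin equation for this system. This holds for every finite--dimensional phase space, every bath temperature and every smooth assignment of pure states.}

Put $L_0=1$. At the GHZ state, the vectors $L_1\psi,\dots,L_6\psi$ are nonzero multiples of the six basis states with one or two excitations. Hence $L_0\psi,\dots,L_6\psi$ are independent there and in a neighborhood. Let $\psi_\perp$ be a unit vector orthogonal to them, depending smoothly on $\psi$. At the GHZ state, $\psi_\perp=(|000\rangle-|111\rangle)/\sqrt2$.

Suppose that an exact equation has a state in this neighborhood. Choose $\psi(x)$ smoothly near that point and expand
\begin{equation}
\partial_a\psi=\sum_{j=0}^6e_{ja}L_j\psi+e_{\perp a}\psi_\perp .
\end{equation}
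The second of Eqs.~(\ref{exact}) reads
\begin{equation}\label{SP}
|S_D\psi\rangle\langle\psi|+|\psi\rangle\langle S_D\psi|+2D^{ab}|\partial_a\psi\rangle\langle\partial_b\psi|=\mathcal KP .
\end{equation}
We multiply by $1-P$ on both sides and compare coefficients in the basis formed by $\psi_\perp$ and the $(1-P)L_j\psi$, $j\ge1$. This gives
\begin{equation}
D^{ab}e_{\perp a}\bar e_{\perp b}=0,\qquad 2D^{ab}e_{ja}\bar e_{lb}=\delta_{jl}\qquad(j,l\ge1).
\end{equation}
Since $D$ is real and positive semidefinite, $D^{ab}e_{\perp b}=0$. By the Cauchy--Schwarz inequality, the symmetric matrix $U_{jl}=D^{ab}e_{ja}e_{lb}$ obeys $|U_{jl}|\le1/2$ for $j,l\geq1$. Up to normalization, it is the matrix which labels diffusive unravelings in Ref.~\cite{Wiseman}.

The fluctuation--dissipation relation now fixes the drift. In $S_D\psi=\mu^{-1}\partial_a(\mu D^{ab}\sum_je_{jb}L_j\psi)$, only the derivative acting on $\psi$ can produce a component along $\psi_\perp$. Therefore
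\begin{equation}
\langle\psi_\perp|S_D\psi\rangle=\sum_{j,l=1}^6U_{jl}\langle\psi_\perp|L_jL_l|\psi\rangle ,
\end{equation}
and the matrix element of Eq.~(\ref{SP}) between $\psi_\perp$ and $\psi$ yields
\begin{equation}\label{obstruction}
\Big|\sum_{j=1}^6\langle\psi_\perp|L_j^\dagger L_j|\psi\rangle\Big|\le\frac12\sum_{j,l=1}^6\big|\langle\psi_\perp|[L_j,L_l]_+|\psi\rangle\big| .
\end{equation}
This inequality involves only the state. At the GHZ state its left side is $\frac32(k_\downarrow-k_\uparrow)>0$. Its right side vanishes, since an anticommutator on one molecule is a multiple of the identity, while one on two different molecules flips exactly two of them. By continuity, Eq.~(\ref{obstruction}) fails in a whole neighborhood, which proves the statement.

\section{Conclusion}

In this work, the Langevin canonical approach has been made exact with respect to the weak--coupling master equation. For a chiral TLS, one bath temperature and one friction tensor reproduce the populations and coherences at all times and at any positive temperature, and no other choice does. They follow from a Caldeira--Leggett Hamiltonian with a single classical Ohmic bath, provided that the coupling is a suitable nonlinear function of the Bloch vector. The quantum canonical averages are then reached exactly, and the error in the transients is of first order in the friction for all times. For any number of levels with nondegenerate Bohr frequencies, an exact equation exists at the physical temperature, and a single bath approximates it uniformly in time. Colored noise is not needed in either case, and every trajectory carries a normalized state with nonnegative populations.

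The coupling functions depend on the temperature and on the quantum rates, and the error constants have not been shown to be uniform as $T\to0$. Strong coupling, memory effects and the anharmonic nuclear motion treated by mapping methods lie outside the present analysis. With degenerate Bohr frequencies, the example of three molecules shows that the classical fluctuation--dissipation relation can be incompatible with the relaxation of an entangled state. A complete characterization of the degenerate systems which admit an exact equation remains open.

\end{document}
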